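# Coverability in Three-Dimensional Pushdown Vector Addition Systems is Not Elementary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushdown Vector Addition Systems (PVAS) combine a stack with nonnegative counters. Their reachability problem was recently shown to be decidable, first for one counter and then in general, but little is known about the cost of a few counters. We prove that three counters already make the problem non-elementary, even if one only asks about coverability. More generally, for every $d\ge 3$ coverability in dimension $d$ is hard for the fast-growing class $\mathbf F_d$. We work with the equivalent model of Grammar Vector Addition Systems (GVAS), and the bounds hold for thin grammars with updates of constant size. Coverability with one counter is in ExpSpace, so two is now the only dimension in which it is not known whether coverability is elementary.

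## 1 Introduction

A stack models recursion, and nonnegative counters without zero tests model concurrency. Each of the two is manageable alone. Reachability in pushdown automata is in polynomial time. In Vector Addition Systems with States (VASS), coverability is in ExpSpace in every dimension [Rac78], and reachability is elementary in dimension three [CJLO25].

The combined model, PVAS, resisted analysis for a long time. Bizière and Czerwiński [BC25] proved that reachability is decidable in dimension one. They also drew attention to the chain of reductions

$$\mathrm{Cover}(1)\le \mathrm{Reach}(1)\le \mathrm{Cover}(2)\le \mathrm{Reach}(2)\le \mathrm{Cover}(3)\le\cdots,$$

where the argument is the dimension. Guttenberg, Keskin and Meyer [GKM26] then showed that every problem in the chain is decidable. The first problem is in ExpSpace [LST15]. This raises the question of how far along the chain elementary algorithms can exist.

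**Related research.** The algorithm of [GKM26] places dimension $d$ in the class $\mathbf F_{\omega^{d+3}}$. Earlier, Atig and Ganty [AG11] decided reachability for grammars of finite index, which include the thin grammars of [BC25].

Lazić [Laz13] proved that PVAS are non-elementary when the dimension is unbounded. In that setting they also inherit Ackermann-hardness from VASS [CO21, Ler21]. The closest earlier result is due to Czerwiński, Jecker, Lasota, Leroux and Orlikowski [CJLLO23]: reachability in PVAS is $\mathbf F_k$-hard in dimension $\lfloor k/2\rfloor+6$. This gives Tower-hardness with seven counters for reachability and eight for coverability.

**Our contribution.** Our main result is the following.

**Theorem 1.** *The coverability problem for three-dimensional GVAS is Tower-hard.*

It is the case $d=3$ of a more general statement.

**Theorem 2.** *For every $d\ge3$, coverability and reachability for $d$-GVAS are $\mathbf F_d$-hard. This holds for thin grammars whose terminals have entries in $[-5,5]$, with source and target $\mathbf 0$.*

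Reachability in $d$-dimensional VASS belongs to $\mathbf F_d$ [FYZ24]. So, with a stack, coverability is at least as hard as VASS reachability in the same dimension $d\ge 3$.

It was conjectured in [BC25] that thin 1-GVAS have derivations of exponential size. In dimension three no elementary bound is possible.

**Corollary 3.** *For every $n\ge1$ there is a thin 3-GVAS of size $O(n^2)$ that has a run from $\mathbf 0$, but no such run with fewer than $\mathrm{Tower}(n)$ terminals.*

We do not settle dimension two, and we prove no upper bounds. For $\mathbf F_k$-hardness, Theorem 2 needs fewer counters than [CJLLO23] when $k\le 12$ for coverability and $k\le10$ for reachability. For larger $k$ their bound is at least as good.

Several ingredients come from earlier work.

- Certifying many zero tests by one final count, and amplifying the ratio of two counters, go back to [CLLLM19, CO21, Ler21].
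- Tests that sweep over counters with a constant sum follow [Ler21].
- Multiplying the tested values at each test is from [CJLLO23].
- Keeping a guessed number at the bottom of the stack is the idea behind the reduction of reachability to coverability described in [BC25].
- Weak computation by grammars is studied in [LPS14, LPSS19], and the encoding by prime powers is Minsky's [Min67].

What is new is how these fit into three counters. The amount that the tests must earn is kept on the stack, and nonnegativity alone checks that it was earned. A successful check leaves the earning counter at zero. The same counter can therefore recompute, from scratch, how many tests are allowed next.

Section 2 fixes notation. Section 3 explains the construction, states Lemmas 6, 7 and 8, and derives the results from them. Sections 4, 5 and 6 prove the lemmas, and Section 7 lists open questions.

## 2 Preliminaries

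**GVAS and runs.** A *$d$-GVAS* is a context-free grammar whose terminals are vectors in $\mathbb Z^d$. We write terminals in square brackets. A *configuration* is a vector in $\mathbb N^d$.

Let $\alpha$ be a word over terminals and nonterminals. A *run of $\alpha$ from $\mathbf u$* is a complete derivation of $\alpha$ whose yield $[\mathbf v_1]\cdots[\mathbf v_r]$ satisfies $\mathbf u+\mathbf v_1+\dots+\mathbf v_j\in\mathbb N^d$ for all $j$. The run *ends* in $\mathbf u+\mathbf v_1+\dots+\mathbf v_r$. It *preserves* a quantity if the quantity has the same value at the start and at the end.

*Reachability* asks whether the initial nonterminal has a run from a given source to a given target. *Coverability* asks for a run ending at or above the target. PVAS and GVAS translate into each other in polynomial time without changing the dimension [LST15].

**Thin grammars.** A grammar is *thin* if no nonterminal $X$ derives a word with two occurrences of $X$. A *component* is a maximal set of nonterminals that can all derive each other. For thinness it suffices that each rule has, on its right-hand side, at most one nonterminal from the component of its left-hand side.

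**Multiplicities.** Most of our nonterminals have two rules $X\to\alpha X\beta\mid\gamma$. A derivation of such an $X$ starts with $X\Rightarrow\alpha^t\gamma\beta^t$. We call $t$ its *multiplicity*, the factors $\alpha$ its *pushes*, and the factors $\beta$ its *pops*. All pushes precede all pops. So if $\alpha$ is a terminal that subtracts $p$ from a counter, then $pt$ is at most the initial value of that counter.

**Functions and complexity.** Let $F_1(n)=2n$ and $F_{k+1}(n)=F_k^n(1)$, where superscripts denote iteration. Thus $F_2(n)=2^n$ and $F_3=\mathrm{Tower}$. For $k\ge3$, the class $\mathbf F_k$ consists of the problems solvable in time $F_k(p(n))$ for a function $p$ from a lower level of the hierarchy. Hardness refers to reductions from these lower levels, and $\mathbf F_3$ is the class Tower. See [Sch16] for details.

**Counter machines.** A *counter machine* has finitely many states, including an initial and an accepting one, and three counters, initially zero. Each transition increments a counter, decrements a nonzero counter, or checks that a counter is zero.

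**Proposition 4** (cf. [Min67, Sch16]). *Let $d\ge3$. Given a counter machine $\mathcal M$ and $n\ge1$ in unary, it is $\mathbf F_d$-hard to distinguish the following cases:*

1. *$\mathcal M$ has an accepting computation of length at most $F_d(n)$;*
2. *$\mathcal M$ has no accepting computation.*

Indeed, a counter machine simulates a Turing machine on a given input with exponential slowdown. This is absorbed by adding a constant to $n$, because $F_d(n+1)\ge2^{F_d(n)}$.

## 3 Overview

Fix $d\ge3$ and let $m=d-2$. We name the counters $a,b,z_1,\dots,z_m$, and use bold letters for the corresponding unit vectors. We also write $x$ for $z_1$ and, if $m\ge2$, $y$ for $z_2$.

**The idea for three counters.** Suppose that $a=kb$ and $x=0$. Suppose also that the grammar can compute $k$ *weakly*, so it can produce $k$ but nothing larger.

Move all of $a$ to the stack, as symbols that each take one unit from $x$ when popped. Above these symbols, perform at most $k$ *rounds*. A round sweeps over what is left in $a$ and $b$, and earns one unit of $x$ for each unit it visits. The rounds can earn at most $kb$, which is exactly what the stack is going to demand. Hence no round can skip anything.

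We use each round to halve $b$, moving the other half to $a$. This makes the ratio of $a$ to $b$ exponentially larger. It also leaves $x=0$, so the whole step can be repeated.

One way of cheating remains, namely leaving part of $a$ off the stack. To exclude it, we double every unit of $a$ that is pushed and every unit of $b$ that is seen at the start of the step. Then $a+b$ at most doubles in a step, and it doubles only if the step begins honestly. A single check at the end of the run forces all steps to double it.

With more counters we nest this construction. The rounds at level $\ell$ are steps of level $\ell-1$, and their earnings go to $z_\ell$. Only the top level uses doubling.

**The numbers involved.** Define
$$s_0(e)=e+1,\qquad s_\ell(e)=e+s_{\ell-1}^{\,2^e-1}(1)\quad(\ell\ge1),$$
$$e_\ell(i)=s_\ell^{\,i}(1),\qquad k_\ell(i)=2^{e_\ell(i)}-1 .$$
By induction, each $s_\ell$ is strictly increasing and satisfies $s_\ell(e)>e$. Hence each $e_\ell$ is strictly increasing and $e_\ell(i)\ge i+1$. We have $s_1(e)=e+2^e$, and for $\ell\ge 1$
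$$e_\ell(i+1)=e_\ell(i)+e_{\ell-1}(k_\ell(i)).\tag{1}$$

**Claim 5.** *For $\ell,i\ge1$ we have $k_\ell(i)>F_{\ell+2}(i)$.*

*Proof.* We have $s_1\ge F_2$. If $s_\ell\ge F_{\ell+1}$, then $e_\ell(i)\ge F_{\ell+1}^i(1)=F_{\ell+2}(i)$, and so $s_{\ell+1}(e)\ge e_\ell(2^e-1)\ge e_\ell(e)\ge F_{\ell+2}(e)$. Thus $e_\ell\ge F_{\ell+2}$ for all $\ell\ge1$. Finally, $2^e-1>e$ for $e\ge2$. ∎

**Key lemmas.** The first lemma supplies the bound on the number of rounds. Let $w_1=x$, and let $w_\ell=x+y$ for $\ell\ge2$.

**Lemma 6.** *For every $\ell\in[1,m]$ there is a nonterminal $K_\ell$ with the following properties.*

1. *Every run of $K_\ell$ preserves all counters that do not occur in $w_\ell$.*
2. *Every run of $K_\ell$ starting with $a=0$ and $w_\ell\le i$ ends with $w_\ell\le k_\ell(i)$.*
3. *From every configuration with $a=0$ and $x=w_\ell=i$, there is a run of $K_\ell$ ending with $x=w_\ell=k_\ell(i)$.*

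A configuration has *exponent* $e$ if $b>0$ and $a+b=2^e b$. It is *$\ell$-clean* if $z_1=\dots=z_\ell=0$.

A step of level $\ell$ will be a nonterminal $S_\ell$. The *gain* of a run of $S_\ell$ is the increase of $z_{\ell+1}$ if $\ell<m$, and the increase of $a+b$ if $\ell=m$. The run is *full* if its gain equals the initial value of $a+b$.

**Lemma 7.** *For every $\ell\in[1,m]$ there is a nonterminal $S_\ell$ with the following properties. In items 2 and 3, $\mathbf u$ is any $\ell$-clean configuration with exponent $e_\ell(i)$.*

1. *The gain of every run of $S_\ell$ is at most the initial value of $a+b$. If $\ell<m$, the run preserves $a+b$ and all $z_j$ with $j>\ell+1$.*
2. *Every full run of $S_\ell$ from $\mathbf u+j\mathbf x$, where $0\le j\le i$, ends in an $\ell$-clean configuration with exponent $e_\ell(i+1)$.*
3. *If $2^{e_\ell(i+1)}$ divides the value of $a+b$ in $\mathbf u$, then $S_\ell$ has a full run from $\mathbf u+i\mathbf x$.*

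Item 1 makes no assumption about the configuration. This matters, because it lets an outer level verify its rounds before anything is known about the levels inside them.

The last lemma spends the final ratio on a counter machine.

**Lemma 8.** *For every counter machine $\mathcal M$ there is a nonterminal $Z$ with the following properties. In items 2 and 3, $\mathbf u$ is any $m$-clean configuration with exponent $e_m(n)$, and $k=k_m(n)$.*

1. *Every run of $Z$ at most doubles $a+b$.*
2. *If a run of $Z$ from $\mathbf u+n\mathbf x$ doubles $a+b$, then $\mathcal M$ has an accepting computation. The run has at least $k$ terminals and ends in an $m$-clean configuration.*
3. *Suppose that $\mathcal M$ has an accepting computation of length less than $k$, and that the value of $b$ in $\mathbf u$ is even and at least $5^k$. Then some run of $Z$ from $\mathbf u+n\mathbf x$ doubles $a+b$.*

We now derive the results from these lemmas.

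*Proof of Theorem 2.* Given $\mathcal M$ and $n$ as in Proposition 4, take the rules from the three lemmas and add the following ones. The initial nonterminal is $X$.
$$\begin{aligned}
X&\to[\mathbf a+\mathbf b]\;X\;P_{n+2}\ \mid\ [\mathbf a+\mathbf b]\;W\;P_{n+2}\\
W&\to S_m\;[\mathbf x]\,S_m\;[\mathbf x]^2S_m\cdots[\mathbf x]^{n-1}S_m\;[\mathbf x]^nZ\;V\\
V&\to[\mathbf a-\mathbf b]\;V\mid\varepsilon\\
P_0&\to[-\mathbf a],\qquad P_{j+1}\to P_jP_j\quad(0\le j\le n+1)
\end{aligned}$$
For fixed $d$, the grammar has size $O(n^2+|\mathcal M|)$. Inspection of the rules here and in Sections 4–6 shows that all entries of terminals are in $[-5,5]$. The only components with several nonterminals are the pairs $\{L_\ell,C_\ell\}$ of Section 5 and sets of nonterminals $Q_s$ of Section 6. No rule has two nonterminals from its own component on the right, so the grammar is thin.

Suppose that $X$ has a run from $\mathbf 0$. For some $g\ge1$, the run sets $a=b=g$, executes $W$, and then subtracts $2^{n+2}g$ from $a$. So $W$ multiplies $a+b$ by at least $2^{n+1}$.

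Each of the $n$ occurrences of $S_m$ at most doubles $a+b$, and so does $Z$. The rest of $W$ preserves $a+b$. Therefore all runs of $S_m$ are full, and $Z$ doubles $a+b$.

At the start of $W$, the configuration is $m$-clean with exponent $1=e_m(0)$. By Lemma 7(2), after $i$ occurrences of $S_m$ it is $m$-clean with exponent $e_m(i)$. By Lemma 8(2), $\mathcal M$ has an accepting computation. Moreover, the run ends in $\mathbf 0$, since all $z_j$ are zero after $Z$ and the final subtraction exhausts $a+b$.

Conversely, suppose that $\mathcal M$ accepts in at most $F_d(n)$ steps. By Claim 5, this is less than $k=k_m(n)$. Choose $g=2^J$ with $J=e_m(n)+3k$. By Lemma 7(2) and (3), there are full runs of all $n$ occurrences of $S_m$, since $a+b$ is always a multiple of $2^J$. After them $b=2^{n+1+3k}$, which is even and at least $5^k$. By Lemma 8(3), $Z$ can double $a+b$. Then $V$ moves $b$ to $a$, and the final subtraction succeeds.

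Thus in case 1 of Proposition 4 there is a run from $\mathbf 0$ to $\mathbf 0$, and in case 2 there is no run from $\mathbf 0$ at all. This proves hardness of both problems. ∎

Theorem 1 is the case $d=3$. For Corollary 3, take $d=3$ and a machine that accepts immediately. The proof above shows that a run exists and that every run satisfies the assumption of Lemma 8(2). So every run has at least $k_1(n)>\mathrm{Tower}(n)$ terminals.

## 4 Proof of Lemma 6

We use the following rules. Those mentioning $\mathbf y$ are present only if $m\ge2$.
$$\begin{aligned}
D&\to[-\mathbf x]\;D\;[2\mathbf x]\mid\varepsilon\\
E&\to[-\mathbf x]\;E\;D\;[\mathbf x]\mid\varepsilon\\
U&\to[-\mathbf a]\;U\;D\;[\mathbf a+\mathbf x]\mid\varepsilon\\
B&\to[\mathbf x-\mathbf y]\;B\mid\varepsilon\\
T_1&\to[\mathbf a-\mathbf x]\;T_1\;[\mathbf x-\mathbf a]\mid U\;[\mathbf x]\\
T_\ell&\to[\mathbf y-\mathbf x]\;T_\ell\;[\mathbf x]\mid B\;E\;I_{\ell-1}&&(2\le\ell\le m)\\
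I_\ell&\to[-\mathbf x]\;I_\ell\;T_\ell\mid[\mathbf x]&&(1\le\ell\le m)\\
K_\ell&\to I_\ell\;E&&(1\le\ell\le m)
\end{aligned}$$

Let $f$ be strictly increasing, and let $w$ be $x$ or $x+y$. A nonterminal *weakly computes $f$ on $w$* if it satisfies the three items of Lemma 6 with $w$ and $f$ in place of $w_\ell$ and $k_\ell$. If it weakly computes $f$ on $x$, then it also does so on $x+y$, because $f(x)+y\le f(x+y)$.

Item 1 is immediate for all the nonterminals considered below. In particular, $U$ and $T_1$ preserve $a$, since each pop undoes the effect of one push on $a$. Item 3 is obtained in every case by taking all multiplicities as large as possible. We check the upper bounds of item 2, which these choices attain.

**$D$ weakly computes $2i$ on $x$.** From $x=i$, a run of multiplicity $t\le i$ ends with $x=i+t$.

**$E$ weakly computes $2^i-1$ on $x$.** After $t\le i$ pushes we have $x=i-t$. Each pop turns a value $v$ into at most $2v+1$. So the result is at most $(i-t+1)2^t-1\le2^i-1$.

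**$T_1$ weakly computes $s_1$ on $x$.** Start with $a=0$ and $x=e$. After $t\le e$ pushes we have $a=t$ and $x=e-t$. The multiplicity of $U$ is at most $t$, so $U$ ends with $x\le(e-t+1)2^t-1$. The remaining terminals add $1+t$ to $x$. The result is at most $2^e+e=s_1(e)$.

**If $T_\ell$ weakly computes $s_\ell$ on $w_\ell$, then $I_\ell$ weakly computes $e_\ell$ on $w_\ell$.** Start with $a=0$ and $w_\ell=i$. After $t\le i$ pushes and the terminal $[\mathbf x]$, we have $w_\ell=i-t+1$. Each of the $t$ runs of $T_\ell$ starts with $a=0$. So the result is at most
$$s_\ell^{\,t}(i-t+1)\le s_\ell^{\,t}\bigl(e_\ell(i-t)\bigr)=e_\ell(i).$$

**For $\ell\ge2$, $T_\ell$ weakly computes $s_\ell$ on $x+y$.** By induction, $I_{\ell-1}$ weakly computes $e_{\ell-1}$ on $x+y$. Start with $a=0$ and $x+y=e$. The multiplicity $t$ is at most $e$, and both the pushes and $B$ preserve $x+y$. After $E\,I_{\ell-1}$ we therefore have $x+y\le e_{\ell-1}(2^e-1)$. The pops add $t\le e$, so the result is at most $s_\ell(e)$.

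Composing $I_\ell$ with $E$, we conclude that $K_\ell$ weakly computes $2^{e_\ell(i)}-1=k_\ell(i)$ on $w_\ell$. ∎

## 5 Proof of Lemma 7

### 5.1 The rules

For $0\le\ell<m$, let $\lambda_\ell=1$ and $\mathbf c_\ell=\mathbf z_{\ell+1}$. For the top level, let $\lambda_m=2$ and $\mathbf c_m=\mathbf 0$. The rules are:
$$\begin{aligned}
H_\ell&\to[-2\mathbf b]\;H_\ell\;[\lambda_\ell(\mathbf a+\mathbf b)+2\mathbf c_\ell]\mid\varepsilon&&(0\le\ell\le m)\\
S_0&\to[-\mathbf a]\;S_0\;[\mathbf a+\mathbf x]\mid H_0\\
S_\ell&\to[-\mathbf a]\;S_\ell\;[\lambda_\ell(\mathbf a-\mathbf z_\ell)+\mathbf c_\ell]\mid K_\ell\;H_\ell\;L_\ell&&(1\le\ell\le m)\\
L_1&\to[-\mathbf x]\;L_1\;S_0\mid\varepsilon\\
L_\ell&\to[-\mathbf x]\;C_\ell\;S_{\ell-1}\mid\varepsilon&&(2\le\ell\le m)\\
C_\ell&\to[\mathbf y-\mathbf x]\;C_\ell\;[\mathbf x]\mid B\;L_\ell&&(2\le\ell\le m)
\end{aligned}$$

The nonterminal $H_\ell$ is meant to halve $b$, and $L_\ell$ performs the rounds. The role of $C_\ell$ is to tell each round its own number. Gain and fullness are defined for $S_0$ as for the other levels below $m$.

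**Claim 9.** *A run of $S_0$ preserves $a+b$ and all $z_j$ with $j>1$, and its gain is at most $a+b$. A full run exists if and only if $b$ is even, and every full run halves $b$.*

*Proof.* Let $t$ and $u$ be the multiplicities of $S_0$ and $H_0$. Any $t\le a$ and $2u\le b$ are possible, and no others. The run moves $u$ units from $b$ to $a$ and adds $t+2u$ to $z_1$. It is full exactly when $t=a$ and $2u=b$. ∎

The next claim is the reason why rounds cannot cheat.

**Claim 10.** *Let $N\ge2$, $r\le w\le k$ and $\sigma_1,\dots,\sigma_r\le N$ be natural numbers. If $(w-r)+\sigma_1+\dots+\sigma_r\ge kN$, then $r=w=k$ and all $\sigma_h$ equal $N$.*

*Proof.* The left-hand side is at most $(k-r)+rN=kN-(k-r)(N-1)$. So $r=k$, and then all the estimates are equalities. ∎

We prove Lemma 7 by induction on $\ell$. For $\ell=1$, Claim 9 replaces the induction hypothesis. It says that a full run of $S_0$ changes the exponent from $e_0(h)=h+1$ to $e_0(h+1)$, whatever the value of $x$.

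### 5.2 Proof of item 1

Consider a run of $S_\ell$ that starts with $a=a_0$ and $b=b_0$. Let $t$ be its multiplicity, and let $u$ be the multiplicity of its $H_\ell$. Then $t\le a_0$. The pushes and $K_\ell$ preserve $b$, so $2u\le b_0$.

By Lemma 6(1) and the induction hypothesis, $K_\ell$ and $L_\ell$ preserve $a+b$ and all $z_j$ with $j>\ell$. The remaining terminals change $a+b$ by $(\lambda_\ell-1)(t+2u)$. Their effect on the counters $z_j$ with $j>\ell$ is $(t+2u)\mathbf c_\ell$.

So in both cases $\ell<m$ and $\ell=m$, the gain is $t+2u\le a_0+b_0$. This proves item 1. It also shows that the run is full exactly when $t=a_0$ and $2u=b_0$.

### 5.3 Proof of item 2

Consider a full run from $\mathbf u+j\mathbf x$ with $j\le i$. Put $k=k_\ell(i)$ and $N=\lambda_\ell b_0$. The assumption on the exponent gives $a_0=kb_0$. Since $b_0=2u$ is positive, $N\ge2$.

**Before the rounds.** After the pushes we have $a=0$ and $w_\ell=j\le i$. By Lemma 6, after $K_\ell$ the value $w$ of $w_\ell$ is at most $k$. Then $H_\ell$ sets $a=b=N/2$, without changing $z_1,\dots,z_\ell$. The exponent is now $1=e_{\ell-1}(0)$.

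The pops of $S_\ell$ will subtract $\lambda_\ell t=kN$ from $z_\ell$. Hence $L_\ell$ must end with $z_\ell\ge kN$.

**The shape of the rounds.** Let $r$ be the number of times the first rule of $L_\ell$ is used. The run of $L_\ell$ begins with a *descent*, which involves only the counters in $w_\ell$. It continues with a run of
$$[\mathbf x]^{j_0}S_{\ell-1}\;[\mathbf x]^{j_1}S_{\ell-1}\cdots[\mathbf x]^{j_{r-1}}S_{\ell-1}.$$
For $\ell=1$, all $j_h$ are zero. For $\ell\ge2$, $j_h$ is the multiplicity of the $C_\ell$ created by the $(r-h)$-th use of the rule.

During the descent, each use of the rule decreases $w_\ell$ by one, and all other terminals preserve $w_\ell$. This gives three facts:

- $r\le w$, and the descent ends with $w_\ell=w-r$;
- $j_h\le w-(r-h)$ for every $h$;
- the descent ends with $z_\ell\le w-r$.

The last fact holds because $z_\ell$ is a summand of $w_\ell$ if $\ell\le2$, and is still zero if $\ell\ge3$.

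**All rounds are full.** By item 1 for level $\ell-1<m$, each of the $r$ runs of $S_{\ell-1}$ starts with $a+b=N$ and adds its gain, at most $N$, to $z_\ell$. Nothing else in $L_\ell$ changes $z_\ell$ after the descent.

Since $L_\ell$ ends with $z_\ell\ge kN$, Claim 10 applies. We obtain $r=w=k$, and all $k$ runs of $S_{\ell-1}$ are full. In particular, $j_h\le h$, and the descent ends in an $\ell$-clean configuration.

**The outcome.** Apply the induction hypothesis to the rounds in order. After $h$ rounds, the configuration is $(\ell-1)$-clean with exponent $e_{\ell-1}(h)$. So $L_\ell$ ends with $z_\ell=kN$ and with a value $b'>0$ of $b$ such that
$$N=2^{e_{\ell-1}(k)}\,b'.$$
The pops of $S_\ell$ then bring $z_\ell$ to zero and add $kN$ to $a$. The final configuration is $\ell$-clean, and by (1) it satisfies
$$a+b=(k+1)N=2^{e_\ell(i)+e_{\ell-1}(k)}\,b'=2^{e_\ell(i+1)}\,b'.$$
This proves item 2.

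### 5.4 Proof of item 3

Keep the notation $a_0,b_0,k,N$. By (1) and the divisibility assumption, $2^{e_{\ell-1}(k)}$ divides $b_0$, and hence also $N$. In particular, $b_0$ is even.

Start from $\mathbf u+i\mathbf x$ and take multiplicity $a_0$. Use Lemma 6(3) to reach $x=w_\ell=k$, and run $H_\ell$ with multiplicity $b_0/2$.

In $L_\ell$ take $r=k$. If $\ell\ge2$, let each $C_\ell$ move all of $x$ to $y$, and let $B$ move it back. Then $j_h=h$ for all $h$.

For every $h<k$, the number $2^{e_{\ell-1}(h+1)}$ divides $N$. So by items 2 and 3 for level $\ell-1$, or by Claim 9 if $\ell=1$, all $k$ rounds can be given full runs. They leave $z_\ell=kN$, which is enough for the pops. The resulting run of $S_\ell$ is full. ∎

## 6 Proof of Lemma 8

The nonterminal $Z$ is a top-level step whose rounds simulate transitions of $\mathcal M$. Counter values $(v_1,v_2,v_3)$ of the machine are encoded by $b=2^{v_1}3^{v_2}5^{v_3}$.

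**Transitions as maps.** Add to $\mathcal M$ a new state $\mathit{start}$, with a single *reset* transition to the initial state. Add also an *idle* loop at the accepting state $\mathit{acc}$. We label each transition with a tuple $(p,q,p',q')$, which stands for the partial map
$$pu+q\ \mapsto\ p'u+q'\qquad(u\in\mathbb N).$$
In the table, $\pi\in\{2,3,5\}$ is the prime of the counter concerned.

| transition | $(p,q,p',q')$ |
|---|---|
| increment | $(1,0,\pi,0)$ |
| decrement | $(\pi,0,1,0)$ |
| zero test | $(\pi,q,\pi,q)$, one copy for each $q\in[1,\pi-1]$ |
| idle | $(1,0,1,0)$ |
| reset | $(1,0,0,1)$ |

The reset maps every number to $1$, which encodes $(0,0,0)$. On encodings, the other maps are defined exactly when the transition is enabled, taking the appropriate copy for a zero test. They then return the encoding of the successor.

**The rules.** Let
$$\begin{aligned}
Z&\to[-\mathbf a]\;Z\;[2\mathbf a-2\mathbf x]\mid K_m\;H_m\;Q_{\mathit{acc}}\\
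Q_{\mathit{start}}&\to\varepsilon\\
A&\to[-\mathbf a]\;A\;[\mathbf a+\mathbf x]\mid\varepsilon .
\end{aligned}$$
For every transition $\delta$ from $s$ to $s'$ with label $(p,q,p',q')$, add
$$\begin{aligned}
Q_{s'}&\to[-\mathbf x]\;Q_s\;R_\delta\\
R_\delta&\to A\;[-q\mathbf b]\;O_\delta\;[(q-q')\mathbf a+q'\mathbf b+q\mathbf x]\\
O_\delta&\to[-p\mathbf b]\;O_\delta\;[(p-p')\mathbf a+p'\mathbf b+p\mathbf x]\mid\varepsilon .
\end{aligned}$$
The derivations of $Q_{\mathit{acc}}$ start by producing a word $[-\mathbf x]^rR_{\delta_1}\cdots R_{\delta_r}$. Here $\delta_1\cdots\delta_r$ is an arbitrary path from $\mathit{start}$ to $\mathit{acc}$.

**Claim 11.** *A run of $R_\delta$ preserves $a+b$ and all $z_j$ with $j>1$, and adds at most $a+b$ to $x$. If it adds exactly $a+b$, then it applies the map of $\delta$ to $b$. Conversely, such a run exists whenever the map is defined on $b$ and its value is at most $a+b$.*

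*Proof.* Let $t$ and $u$ be the multiplicities of $A$ and $O_\delta$. Then $t\le a$. All decrements of $b$ precede all its increments, so $pu+q\le b$. The run preserves $a+b$ and adds $t+pu+q$ to $x$. If this amount equals $a+b$, then $b=pu+q$, and the new value of $b$ is $p'u+q'$.

For the converse, take $t=a$ and the $u$ with $b=pu+q$. Only the counter $a$ could become negative. During the pops of $O_\delta$ it changes monotonically. If $q=q'$, these pops bring it to its final value, which is nonnegative by assumption. Otherwise $\delta$ is the reset, and $a$ increases until the last terminal brings it to its final value. ∎

**Item 1.** Let $t$ and $u$ be the multiplicities of $Z$ and $H_m$. As in Section 5.2, we have $t\le a_0$ and $2u\le b_0$ for the initial values $a_0,b_0$. Both $K_m$ and $Q_{\mathit{acc}}$ preserve $a+b$. So the run increases $a+b$ by $t+2u\le a_0+b_0$.

**Item 2.** If $a+b$ is doubled, then $t=a_0=kb_0$ and $2u=b_0$. Put $N=2b_0$.

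The run of $K_m$ starts with $a=0$ and $w_m=n$, so it ends with $w_m\le k$. Let $w\le k$ be the value of $x$ at that moment. After $H_m$ we have $a+b=N$. The pops of $Z$ subtract $2t=kN$ from $x$, so $Q_{\mathit{acc}}$ must end with $x\ge kN$.

By Claims 10 and 11, we get $r=w=k$, and each $R_{\delta_h}$ adds exactly $N$ to $x$. So every round applies the map of its transition to $b$. The first transition is the reset. After deleting it and the idle loops, the path is therefore an accepting computation of $\mathcal M$.

The run contains $r=k$ terminals $[-\mathbf x]$ produced by the nonterminals $Q_s$, and it ends with $x=0$. If $m\ge2$, then $y=0$ after $K_m$, because $x=k$ and $x+y\le k$ at that moment. The counter $y$ is not changed later, and the remaining $z_j$ are never changed. So the final configuration is $m$-clean.

**Item 3.** Extend the accepting computation by the reset and by idle loops to a path of length exactly $k$. Take $t=a_0$, use Lemma 6(3) to reach $x=k$, and take $u=b_0/2$.

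All encodings along the path are at most $5^k\le N$. By Claim 11, each round can add $N$ to $x$. This yields $x=kN$, which is enough for the pops of $Z$. The resulting run doubles $a+b$. ∎

## 7 Future research

**Dimension two.** Coverability is elementary in dimension one and, by Theorem 1, not elementary in dimension three. Our construction gives the three counters distinct jobs. Two of them hold a fixed sum whose split changes from round to round, and the third collects the earnings. We see no way to merge any two of these jobs, and we propose the following.

**Conjecture 12.** *The coverability problem for 2-GVAS is elementary.*

By the chain of reductions in Section 1, this would also give an elementary bound for reachability in dimension one. For reachability in dimension two, we do not know an elementary algorithm or a non-elementary lower bound.

**The exact complexity in fixed dimension.** Theorem 2 spends one counter on each level of the fast-growing hierarchy. The counter $z_\ell$ must be out of reach of all lower levels, or else Lemma 7(1) fails. The construction of [CJLLO23] obtains two levels per counter, at the price of several auxiliary counters, and it would be interesting to combine the two methods. Even in dimension three, a large gap remains between Theorem 1 and the upper bound of [GKM26].

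## References

- [AG11] M. F. Atig, P. Ganty. Approximating Petri net reachability along context-free traces. FSTTCS 2011.
- [BC25] C. Bizière, W. Czerwiński. Reachability in one-dimensional pushdown vector addition systems is decidable. STOC 2025. arXiv:2411.02386.
- [CJLLO23] W. Czerwiński, I. Jecker, S. Lasota, J. Leroux, Ł. Orlikowski. New lower bounds for reachability in vector addition systems. FSTTCS 2023. arXiv:2310.09008.
- [CJLO25] W. Czerwiński, I. Jecker, S. Lasota, Ł. Orlikowski. Reachability in 3-VASS is elementary. ICALP 2025.
- [CLLLM19] W. Czerwiński, S. Lasota, R. Lazić, J. Leroux, F. Mazowiecki. The reachability problem for Petri nets is not elementary. STOC 2019.
- [CO21] W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.
- [FYZ24] Y. Fu, Q. Yang, Y. Zheng. Improved algorithm for reachability in $d$-VASS. ICALP 2024.
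- [GKM26] R. Guttenberg, E. Keskin, R. Meyer. PVASS reachability is decidable. LICS 2026. arXiv:2504.05015.
- [Laz13] R. Lazić. The reachability problem for vector addition systems with a stack is not elementary. arXiv preprint, 2013.
- [Ler21] J. Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.
- [LPS14] J. Leroux, M. Praveen, G. Sutre. Hyper-Ackermannian bounds for pushdown vector addition systems. CSL-LICS 2014.
- [LPSS19] J. Leroux, M. Praveen, Ph. Schnoebelen, G. Sutre. On functions weakly computable by pushdown Petri nets and related systems. Logical Methods in Computer Science 15(4), 2019.
- [LST15] J. Leroux, G. Sutre, P. Totzke. On the coverability problem for pushdown vector addition systems in one dimension. ICALP 2015.
- [Min67] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
- [Rac78] C. Rackoff. The covering and boundedness problems for vector addition systems. Theoretical Computer Science 6, 1978.
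- [Sch16] S. Schmitz. Complexity hierarchies beyond Elementary. ACM Transactions on Computation Theory 8(1), 2016.
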